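\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Outside thick decompositions and optimal determinants]{Outside thick decompositions of skew diagrams and optimal Schur function determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin proved that an outside nested decomposition of a skew diagram $D$ into $g$ thickened strips expresses a multiple of the Schur function $s_D$ as a determinant of order $g$. We remove the nested condition and allow pieces of any thickness: every such decomposition gives a determinant of order $g$ once its pieces are enlarged in a canonical way. We then prove two optimality theorems. They cover all determinants arranged like that of Hamel and Goulden, with arbitrary and unrelated connected shapes as entries. The first, for content-weighted Schur functions, is a sharp lower bound for the extra factor. It shows that the pieces can be used without enlargement if and only if the decomposition is nested. The second determines, for every $t$, the least order of such a determinant with entries of thickness at most $t$. As an application we obtain determinants of least order for the standard tableaux in bands of any integer slope.
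\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
Hamel and Goulden \cite{HG} attached a determinant to every outside decomposition of a skew diagram into strips, and showed that it equals the Schur function of the diagram. The formulas of Jacobi--Trudi, of Giambelli and of Lascoux and Pragacz \cite{LP} are special cases. The order of such a determinant is at least the rank of the diagram \cite{Stanley}, which can be large even for a narrow diagram. To lower the order, Jin \cite{Jin} allowed the strips to contain $2\times2$ blocks and to share corners. We recall her theorem first; the terminology is collected in Subsections~\ref{ss:schur} and~\ref{ss:dec}.

\begin{theorem}[\cite{Jin}]\label{T:Jin}
Let $(\Theta_1,\ldots,\Theta_g)$ be an outside nested decomposition of a connected skew diagram $D$ into thickened strips, and let $r=\sum_i|\Theta_i|-|D|$. Then
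\[
s_{(1)}^{\,r}\,s_D=\det[s_{\Theta_i\#\Theta_j}]_{i,j=1}^g .
\]
\end{theorem}

The strongest later result that we know is due to Kim and Yoo \cite{KY}. From Bazin's identity \cite{Bazin} they derived a generalization of the Hamel--Goulden formula which contains Theorem~\ref{T:Jin} and holds for Macdonald's ninth variation of Schur functions \cite{Mac9}. They also proved that a nonzero determinant of segments of one fixed connected shape is, up to sign, a skew Schur function.

These results produce determinants. They do not say what happens to a decomposition that is not nested, whether the extra factor can be made smaller, or how small the order can be. We answer these three questions.

\subsection{Our main results}
We write $S_A$ for the ninth variation of $s_A$, and call it the \emph{weighted} Schur function. It remembers the contents of the boxes, and every identity for the $S_A$ specializes to one for the $s_A$.

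An \emph{outside thick decomposition} consists of possibly overlapping connected skew diagrams of any thickness, and it need not be nested. We attach to it a skew diagram called its \emph{core}, together with shapes $\Theta_i\#\Theta_j$, signs $\eps_{ij}$ and positive integers $e(K)$.

\begin{theorem}\label{T:main}
For every outside thick decomposition $\Phi=(\Theta_1,\ldots,\Theta_g)$ of a connected skew diagram $D$,
\begin{equation}\label{E:main}
S_D\prod_K S_K^{\,e(K)-1}=\det[\eps_{ij}\,S_{\Theta_i\#\Theta_j}]_{i,j=1}^g ,
\end{equation}
where $K$ runs over the connected components of the core, $S_\varnothing=1$, and an undefined shape contributes $0$. The shape $\Theta_i\#\Theta_i$ contains $\Theta_i$, and the two are equal for all $i$ if and only if $\Phi$ is nested.
\end{theorem}

For a nested decomposition into thickened strips every $K$ is a single box, and \eqref{E:main} specializes to the identity of Theorem~\ref{T:Jin}. Let $f^A$ be the number of standard Young tableaux of shape $A$. Put $\bar f^A=f^A/|A|!$, and $\bar f^A=0$ if $A$ is undefined.

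\begin{corollary}\label{C:count}
In the situation of Theorem~\ref{T:main},
\[
\bar f^D\prod_K(\bar f^K)^{e(K)-1}=\det[\eps_{ij}\,\bar f^{\,\Theta_i\#\Theta_j}]_{i,j=1}^g .
\]
\end{corollary}

Our other two theorems compare \eqref{E:main} with a much larger class of determinants. Of the Hamel--Goulden matrix we keep only one feature: the column of an entry fixes the diagonal where it starts, and the row fixes the diagonal where it ends. We say that a connected shape has \emph{span} $[p,q)$ if its contents are $p,\ldots,q-1$.

\begin{definition}[Hamel--Goulden type]\label{D:type}
A $g\times g$ matrix $M$ is of \emph{Hamel--Goulden type} if there are distinct integers $p_1,\ldots,p_g$, distinct integers $q_1,\ldots,q_g$ and nonzero rational numbers $\gamma_{ij}$ such that
\[
M_{ij}=\begin{cases}
\gamma_{ij}\,s_{A_{ij}}&\text{if }p_j<q_i,\\
\gamma_{ij}&\text{if }p_j=q_i,\\
0&\text{if }p_j>q_i,
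\end{cases}
\]
where $A_{ij}$ is any connected skew diagram of span $[p_j,q_i)$. With $S_{A_{ij}}$ in place of $s_{A_{ij}}$ we call $M$ \emph{weighted}. The \emph{counting function} of $M$ is
\begin{equation}\label{E:n}
n(c)=|\{j:p_j\le c\}|-|\{i:q_i\le c\}| .
\end{equation}
\end{definition}

No relation between the shapes $A_{ij}$ is assumed. They need not come from a decomposition or from a common cutting shape. Let $d_D(c)$ be the number of boxes of content $c$ in $D$.

\begin{theorem}\label{T:factor}
Let $D$ be a connected skew diagram.
\begin{enumerate}
\item Let $M$ be a weighted matrix of Hamel--Goulden type such that $[\min_jp_j,\max_iq_i)$ is the span of $D$. Suppose that $\det M=S_DF$ for a nonzero polynomial $F$. Then $F$ is a constant times a product of weighted Schur functions, and for every $c$ the shapes in this product have together at least
\[
(n(c)-1)\,(d_D(c)-n(c))
\]
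boxes of content $c$.
\item Let $\Phi=(\Theta_1,\ldots,\Theta_g)$ be an outside thick decomposition of $D$. There is a weighted matrix of Hamel--Goulden type with diagonal entries $S_{\Theta_1},\ldots,S_{\Theta_g}$ whose determinant is a nonzero multiple of $S_D$ if and only if $\Phi$ is nested.
\end{enumerate}
\end{theorem}

The determinant \eqref{E:main} attains the bound in (1) for every $c$ whenever each $\Theta_i\#\Theta_i$ has the same span as $\Theta_i$; see Lemma~\ref{L:N2}.

To state the result on the order, call a pair $(m,T)$ a \emph{layer} of $D$ if $m\ge1$ and $T$ is a maximal nonempty interval of integers on which $d_D\ge m$. Its \emph{level} is $m$ and its \emph{height} is $\max_Td_D-m+1$. Put
\[
\rho_t(D)=\text{the number of layers of $D$ of height at least $t$}.
\]
The layers correspond to the strips of the Lascoux--Pragacz decomposition, so $\rho_1(D)$ is the rank of $D$. The \emph{thickness} of a diagram is the largest number of its boxes on one diagonal.

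\begin{theorem}\label{T:order}
Let $t\ge1$ and let $D$ be a connected skew diagram of thickness at least $t$. Consider all matrices of Hamel--Goulden type whose shapes $A_{ij}$ have thickness at most $t$ and whose determinant is a nonzero multiple of $s_D$. Their least order is $\rho_t(D)$. It is attained by the unweighted form of \eqref{E:main} for an explicit nested decomposition.
\end{theorem}

Two natural strengthenings are false. Theorem~\ref{T:factor}(2) fails for unweighted Schur functions (Example~\ref{X:weights}), and Theorem~\ref{T:order} fails for arbitrary matrices of skew Schur functions (Example~\ref{X:type}).

\subsection{Paper outline}
Subsections~\ref{ss:schur} and~\ref{ss:dec} contain the definitions. Theorem~\ref{T:main} and Corollary~\ref{C:count} are proved in Section~\ref{S:main}, Theorem~\ref{T:factor} in Section~\ref{S:factor}, and Theorem~\ref{T:order} in Section~\ref{S:order}. Section~\ref{S:app} treats tableaux in bands.

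\subsection{Skew diagrams and symmetric functions}\label{ss:schur}
We use the following conventions.
\begin{itemize}
\item The box in row $a$ and column $b$ has \emph{content} $b-a$. The boxes of content $c$ form \emph{diagonal $c$}, which we read from northwest to southeast. When shapes are compared, their components may be translated along the diagonals.
\item \emph{Connected} means nonempty and edgewise connected. A connected diagram has a unique box of least content, its \emph{starting box}, and a unique box of greatest content, its \emph{ending box}.
\item The thickness of a diagram is also the side of the largest square in it. A \emph{strip} is a connected diagram of thickness $1$. A \emph{thickened strip} is a connected diagram without $2\times3$ and $3\times2$ blocks.
\item The left and bottom edges of a box of content $c$ have \emph{position} $c$. Its right and top edges have position $c+1$.
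\end{itemize}

A skew diagram $A$ is the region between an \emph{upper} and a \emph{lower} lattice path, which have north and east steps and common endpoints. Each path has one step at every position in some finite interval $W$. Let $J$ and $I$ be the sets of positions of the north steps of the upper and the lower path, respectively. Then $|J|=|I|$ and
\begin{equation}\label{E:d}
d_A(c)=|\{a\in J:a\le c\}|-|\{b\in I:b\le c\}| .
\end{equation}
We write $A=\langle J,I\rangle$. Any two subsets of $W$ of equal size define a skew diagram in this way, provided that the right side of \eqref{E:d} is never negative. Otherwise $\langle J,I\rangle$ is \emph{undefined}.

Let $H_{ab}$, for integers $a<b$, be independent indeterminates. Put $H_{aa}=1$, and $H_{ab}=0$ for $a>b$. The weighted Schur function is
\begin{equation}\label{E:JT}
S_{\langle J,I\rangle}=\det[H_{ab}]_{a\in J,\,b\in I}\in\mathbb Q[H].
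\end{equation}
By the Jacobi--Trudi identity, the substitution $H_{ab}\mapsto h_{b-a}$ sends $S_A$ to $s_A$. In particular $S_A\ne0$. Another substitution gives the generating function of semistandard tableaux in which the weight of an entry depends on its diagonal \cite{BC,FK}.

The columns $b\le c$ of the matrix in \eqref{E:JT} vanish outside the rows $a\le c$. Hence the determinant is $0$ if $\langle J,I\rangle$ is undefined, and the matrix is block triangular if $d_A(c)=0$. It follows that $S_A$ is the product of the weighted Schur functions of the components of $A$, and does not depend on how the paths are chosen. Let $\deg_cH_{ab}$ be $1$ if $a\le c<b$, and $0$ otherwise. Then $S_A$ is homogeneous for each of these gradings, and $\deg_cS_A=d_A(c)$.

If $A$ is connected with span $[p,q)$, we always take $W=[p,q]$. Then $p\in J\setminus I$ and $q\in I\setminus J$. The diagram $A^\circ=\langle J\setminus\{p\},I\setminus\{q\}\rangle$ is $A$ without its outer rim, and $d_{A^\circ}=d_A-1$ on $[p,q)$. By \eqref{E:JT},
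\begin{equation}\label{E:der}
\frac{\partial S_A}{\partial H_{pq}}=\pm S_{A^\circ},\qquad
\frac{\partial s_A}{\partial h_{q-p}}=\pm s_{A^\circ}.
\end{equation}
Moreover, $S_A$ involves only variables $H_{ab}$ with $p\le a<b\le q$, and $S_{A^\circ}$ only those with $p<a<b<q$. Likewise $s_A$ is a polynomial in $h_1,\ldots,h_{q-p}$.

\subsection{Outside thick decompositions}\label{ss:dec}
Fix a connected skew diagram $D=\langle J,I\rangle$. Its two paths form its perimeter. A step is an \emph{entrance} if it is the left or bottom edge of a box of $D$, and an \emph{exit} otherwise. Thus the entrances are the north steps of the upper path and the east steps of the lower path.

To \emph{flip} a step is to change its direction, that is, to insert its position into $J$ or $I$, or to delete it. Flipping an entrance at position $p$ lowers \eqref{E:d} by one for all $c\ge p$. Flipping an exit at position $q$ raises it by one for all $c\ge q$.

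\begin{definition}[core]\label{D:core}
Let $u_1,\ldots,u_g$ be distinct entrances, at positions $p_1,\ldots,p_g$, and let $v_1,\ldots,v_g$ be distinct exits, at positions $q_1,\ldots,q_g$. Define $n$ by \eqref{E:n} and put
\[
k(c)=d_D(c)-n(c).
\]
The choice is \emph{admissible} if $k\ge0$ and no two of the pairs $\{u_i,v_i\}$ interlace along the perimeter. In this case:
\begin{enumerate}
\item The \emph{core} $C$ is obtained from $D$ by flipping all $2g$ steps. Thus $d_C=k$.
\item $C_{ij}$ is obtained from $D$ by flipping all of them except $u_j$ and $v_i$. It may be undefined.
\item A component of $C$ with span $[a,b)$ is \emph{missed} by $(i,j)$ if $b<p_j$ or $q_i<a$. The shape $\Gamma_{ij}$ is $C_{ij}$ without the missed components. It is undefined if $C_{ij}$ is.
\item For a component $K$ of $C$ with span $[a,b)$, put $e(K)=|\{j:p_j\le b\}|-|\{i:q_i<a\}|$.
\item Put $\eps_{ij}=-1$ if $u_j$ and $v_i$ lie on the same path and $q_i<p_j$. Otherwise put $\eps_{ij}=1$.
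\end{enumerate}
\end{definition}

To justify (3), let $\chi$ denote the truth value of a statement, and note that
\begin{equation}\label{E:dij}
d_{C_{ij}}(c)=k(c)+\chi(p_j\le c)-\chi(q_i\le c).
\end{equation}
Suppose that $C_{ij}$ is defined. Since $k(b)=0$, the inequality $b<p_j$ forces $b<q_i$. Since $k(a-1)=0$, the inequality $q_i<a$ forces $p_j<a$. So a missed component satisfies exactly one of the two inequalities in (3), and it is also a component of $C_{ij}$. If $p_j<q_i$, then $\Gamma_{ij}$ is defined and connected.

\begin{definition}[outside thick decomposition]\label{D:dec}
An \emph{outside thick decomposition} of $D$ is a sequence $\Phi=(\Theta_1,\ldots,\Theta_g)$ of connected skew diagrams, called \emph{pieces}, with union $D$ and with the following properties.
\begin{enumerate}
\item The starting box of $\Theta_i$ has an entrance $u_i$ of $D$ as an edge, and the ending box of $\Theta_i$ has an exit $v_i$ of $D$ as an edge.
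\item If two pieces meet the same diagonal, then each has a box on it that the other does not have.
\end{enumerate}
When there is a choice in (1), we take the vertical edge. By Lemma~\ref{L:complete} these entrances and exits are admissible. The core of $\Phi$ and the numbers $e(K)$ and $\eps_{ij}$ are those of Definition~\ref{D:core}, and we put $\Theta_i\#\Theta_j=\Gamma_{ij}$.
\end{definition}

Here $\Theta_i$ has span $[p_i,q_i)$, and $n(c)$ is the number of pieces that meet diagonal $c$.

\begin{definition}[nested]\label{D:nested}
The decomposition $\Phi$ is \emph{nested} if the following conditions hold.
\begin{itemize}
\item[(N1)] Every piece that meets diagonal $c$ has exactly $k(c)+1$ boxes on it.
\item[(N2)] $k(p_i-1)=k(q_i)=0$ for every $i$.
\end{itemize}
\end{definition}

Condition (N1) says that on each diagonal the pieces have the same length, and consecutive pieces are shifted by one box. Given (N1), condition (N2) says that no piece has two boxes on a diagonal immediately before or after the span of a piece. An outside decomposition into disjoint strips has $k=0$ and is therefore nested. In that case $\Theta_i\#\Theta_j$ is the usual segment of the cutting strip \cite{CYY}.

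\begin{example}
Decompose $D=(4,4,4)=\langle\{-2,-1,0\},\{2,3,4\}\rangle$ into two disjoint thickened strips:
\[
\begin{matrix}1&1&1&1\\1&1&2&2\\1&2&2&2\end{matrix}
\]
Here $u_1$ is the upper step at position $-2$, and $u_2,v_1,v_2$ are the lower steps at positions $-1,4,3$. The core $\langle\{-1,0\},\{-1,2\}\rangle$ is a horizontal domino, and (N1) fails on diagonals $0$ and $1$. Theorem~\ref{T:main} gives
\[
s_{(2)}\,s_{(4,4,4)}=\det\begin{bmatrix}s_{(4,3,1)}&s_{(4,3)}\\ s_{(3,3,1)}&s_{(3,3)}\end{bmatrix}.
\]
\end{example}

\begin{remark}
Theorem~\ref{T:main} applies to all outside thickened strip decompositions in the sense of \cite{Jin}, nested or not. There, a box $x$ shared by two pieces is a lower corner of one piece $\Theta$ and an upper corner of the other piece $\Theta'$. In each of them it lies in a $2\times2$ block or is the starting or ending box. If $x$ lies in a block of both, the two pieces satisfy Definition~\ref{D:dec}(2) on its diagonal.

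Otherwise $x$ lies on the perimeter, and we can delete it from one piece. Indeed, if $x$ is on the bottom perimeter, it must be the starting box of $\Theta'$. Its right neighbour is then also on the bottom perimeter, so we may delete $x$ from $\Theta'$. The other three sides are symmetric. A piece that shrinks to one shared box is discarded. The result is an outside thick decomposition with no more pieces than before.
\end{remark}

\begin{remark}
For thickened strips, (N1) says that on each diagonal either all pieces are thin, or all have a $2\times2$ block and consecutive blocks share a corner. This is the nested structure used in \cite{Jin}. Condition (N2) does not appear in the wording of the arXiv version of that paper, but it cannot be omitted. For $D=(3,3)$, the pieces $(3,2)$ and $(3,3)/(3,2)$ satisfy (N1). Cutting the off-diagonal entries from $(3,2)$ gives $s_{(3,2)}s_{(1)}-s_{(2)}s_{(2,2)}=s_{(3,3)}-s_{(2,2,2)}$.
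\end{remark}

\section{Proof of Theorem~\ref{T:main} and Corollary~\ref{C:count}}\label{S:main}
There are two steps. We first evaluate the determinant for any admissible choice of entrances and exits. We then show that every decomposition gives such a choice, and we locate $\Theta_i$ inside $\Gamma_{ii}$.

\subsection{Bazin's identity on the two paths}
The first step is a form of Bazin's identity, and the method is not new. Lascoux and Pragacz \cite{LP} applied that identity to Schur functions, and Kim and Yoo \cite[Section~3]{KY} apply it to either one of the two paths. We need to change both paths at once. Closely related uses of Sylvester's identity occur in \cite{MvW,Okada}. We give the proof in order to fix the signs and exponents.

\begin{proposition}\label{P:bazin}
For every admissible choice of entrances and exits of $D$,
\[
\det[\eps_{ij}S_{\Gamma_{ij}}]_{i,j=1}^g=\eps_{11}\cdots\eps_{gg}\,S_D\prod_KS_K^{\,e(K)-1}.
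\]
\end{proposition}

\begin{proof}
Relabel the positions so that $W=\{1,\ldots,N\}$. Order the $2N$ steps along the perimeter: first the upper steps by decreasing position, then the lower steps by increasing position. To the upper step at position $a$ attach $(-1)^{a-1}$ times the $a$th unit vector. To the lower step at position $b$ attach the column $(H_{ab})_{a\in W}$. For a list of $N$ steps, let $[\,\cdot\,]$ denote the determinant of their vectors.

Given subsets $J',I'$ of $W$ of equal size, list in increasing order the upper steps with positions in $W\setminus J'$ and the lower steps with positions in $I'$. Repeated expansion along the first column shows that this list has determinant $S_{\langle J',I'\rangle}$.

Let $Z$ be the list of $C$. It contains all $u_j$ and no $v_i$. Let $Z_{ij}$ be $Z$ with $u_j$ replaced by $v_i$ in the same place, and let $Z^*$ be $Z$ with every $u_j$ replaced by $v_j$. After sorting, these are the lists of $C_{ij}$ and of $D$. Since $[Z]=S_C\ne0$, the vectors of $Z$ form a basis. By Cramer's rule, the coefficient of $u_j$ in $v_i$ is $[Z_{ij}]/[Z]$. Therefore
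\begin{equation}\label{E:cramer}
\det\bigl[\,[Z_{ij}]\,\bigr]_{i,j=1}^g=[Z^*]\,[Z]^{g-1}.
\end{equation}

We have $[Z_{ij}]=\sigma_{ij}S_{C_{ij}}$, where $\sigma_{ij}$ is $-1$ to the number of elements of $Z$ strictly between $u_j$ and $v_i$. To sort $Z^*$, make the replacements one at a time and sort after each. As the pairs do not interlace, earlier replacements do not change the number of elements between $u_j$ and $v_j$. So $[Z^*]=\sigma_{11}\cdots\sigma_{gg}S_D$.

Let $\beta(z)$ be the number of elements of $Z$ smaller than $z$. Then
\[
\sigma_{ij}=(-1)^{\beta(u_j)+\beta(v_i)+1}\,(-1)^{\chi(v_i<u_j)} .
\]
The last factor is $\eps_{ij}$ if $v_i$ is a lower step, and $-\eps_{ij}$ if $v_i$ is an upper step. So $\sigma_{ij}$ is $\eps_{ij}$ times a sign depending only on $i$ and a sign depending only on $j$. These signs cancel from the two sides of \eqref{E:cramer}, and we get
\[
\det[\eps_{ij}S_{C_{ij}}]=\eps_{11}\cdots\eps_{gg}\,S_D\,S_C^{\,g-1}.
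\]
By the discussion after \eqref{E:dij},
\[
S_{C_{ij}}=S_{\Gamma_{ij}}\prod_KS_K^{\,\chi(b<p_j)+\chi(q_i<a)},
\]
where $[a,b)$ is the span of $K$. Removing these factors from the columns and rows divides the determinant by $\prod_KS_K^{\,g-e(K)}$. Since $S_C=\prod_KS_K$, the proposition follows.
\end{proof}

\subsection{Enlarging the pieces}
\begin{lemma}\label{L:complete}
The entrances and exits of an outside thick decomposition are admissible. The shape $\Gamma_{ii}$ has $k(c)+1$ boxes on each diagonal $c\in[p_i,q_i)$, and it contains $\Theta_i$.
\end{lemma}

\begin{proof}
A piece meets a diagonal in an interval of boxes. By Definition~\ref{D:dec}(2), the intervals on one diagonal have distinct first boxes and distinct last boxes, and the first and last boxes occur in the same order. Hence $n\le d_D$, the $u_i$ are distinct, and the $v_i$ are distinct.

The first boxes of $\Theta_i$ on its diagonals form a strip that joins $u_i$ to $v_i$ inside $D$. These $g$ strips are disjoint. So the pairs $\{u_i,v_i\}$ do not interlace, and two pieces occur in the same order on all their common diagonals. This proves admissibility. The number of boxes of $\Gamma_{ii}$ is given by \eqref{E:dij}.

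Fix $i$. For $c\in[p_i,q_i)$, let $m^+(c)$ and $m^-(c)$ be the numbers of pieces before and after $\Theta_i$ on diagonal $c$. Then $\Theta_i$ avoids the first $m^+(c)$ and the last $m^-(c)$ boxes of $D$ on this diagonal. Let $R$ be the set of the remaining boxes of $D$ on these diagonals. It contains $\Theta_i$. Since $m^++m^-=n-1$, it has $k(c)+1$ boxes on diagonal $c$.

Let $p_i<c<q_i$. A box with an edge on the upper path is the first box of its diagonal, and a box with an edge on the lower path is the last. So $m^+(c)-m^+(c-1)$ is $1$ if the upper step at position $c$ is some $u_j$, it is $-1$ if this step is some $v_j$, and it is $0$ otherwise. In the first case a north step of $D$ becomes an east step of the upper boundary of $R$. In the second case an east step becomes a north step. Thus the upper boundaries of $R$ and $C_{ii}$ have the same steps at all these positions. Hence $R$ is a translate of the part of $\Gamma_{ii}$ with contents in $[p_i,q_i)$.
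\end{proof}

\begin{lemma}\label{L:N2}
Condition \textup{(N2)} holds if and only if every $\Gamma_{ii}$ has span $[p_i,q_i)$. In that case the matrix in \eqref{E:main} is of Hamel--Goulden type, and $\deg_c\prod_KS_K^{\,e(K)-1}=(n(c)-1)k(c)$ for all $c$.
\end{lemma}

\begin{proof}
If $k(p_i-1)>0$ or $k(q_i)>0$, the component of $C$ that meets this diagonal is not missed by $(i,i)$. Then the span of $\Gamma_{ii}$ is larger than $[p_i,q_i)$.

Now assume (N2). The core has an upper east step or a lower north step at position $p_j$, so $k(p_j)\le k(p_j-1)=0$. Two chosen entrances at the same position would give $k(p_j)=-1$. Hence the $p_j$ are distinct and $k(p_j-1)=k(p_j)=0$. In the same way the $q_i$ are distinct and $k(q_i-1)=k(q_i)=0$.

So if a component $K$ has span $[a,b)$, then no $p_j$ or $q_i$ lies in $[a,b]$. This gives $e(K)=n(c)$ for $c\in[a,b)$, and the degree formula follows. It also shows that $\Gamma_{ij}$ has span $[p_j,q_i)$ if $p_j<q_i$, and is empty if $p_j=q_i$. If $p_j>q_i$, then \eqref{E:dij} is negative at $c=q_i$, so $\Gamma_{ij}$ is undefined.
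\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $p_i<q_i$, all $\eps_{ii}$ equal $1$. So \eqref{E:main} follows from Lemma~\ref{L:complete} and Proposition~\ref{P:bazin}. The number $e(K)$ counts the indices $i$ for which $(i,i)$ does not miss $K$. It is positive because the pieces cover $D$. By Lemmas~\ref{L:complete} and~\ref{L:N2}, $\Gamma_{ii}$ contains $\Theta_i$, with equality for all $i$ exactly when (N1) and (N2) hold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:count}]
Substitute $H_{ab}\mapsto1/(b-a)!$ in \eqref{E:main}. By Aitken's formula, this sends $S_A$ to $\bar f^A$.
\end{proof}

\section{Proof of Theorem~\ref{T:factor}}\label{S:factor}
The proof has three steps. First we set up an induction that removes the row and column of the longest entry. Then we show that this removal corresponds to removing the outer rim of $D$. Finally we bound the longest entry from below on every diagonal, by computing the rank of a matrix of second derivatives. Expansion in the largest variable was used for irreducibility in \cite{RSvW}. The use of Hessian ranks to bound determinantal representations goes back to Mignon and Ressayre \cite{MR}.

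\subsection{Blocks}
Let $M$ be of Hamel--Goulden type, weighted or not. We call $M$ \emph{indecomposable with span} $[p,q)$ if $p<q$, all $p_j$ and $q_i$ lie in $[p,q]$, and $n>0$ on $[p,q)$. Then $p$ is one of the $p_j$ and none of the $q_i$, while $q$ is one of the $q_i$ and none of the $p_j$.

For indecomposable $M$ we renumber the rows and columns so that $p_1=p$ and $q_1=q$, and we let $M'$ be $M$ without its first row and column. All $p_j$ and $q_i$ of $M'$ lie strictly between $p$ and $q$. Its counting function $n'$ equals $n-1$ on $[p,q)$ and is zero elsewhere. The empty matrix has determinant $1$.

\begin{lemma}\label{L:blocks}
Let $M$ be of Hamel--Goulden type.
\begin{enumerate}
\item If $n\ge0$, then $\det M$ is a nonzero constant times $\prod_B\det B$. The product has one indecomposable submatrix $B$, called a \emph{block}, for each maximal interval on which $n>0$. That interval is the span of $B$, and on it the counting function of $B$ equals $n$.
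\item If $M$ is indecomposable with span $[p,q)$, then for some constant $\gamma\ne0$,
\[
\frac{\partial\det M}{\partial H_{pq}}=\gamma\,S_{A_{11}^\circ}\det M'
\qquad\text{or}\qquad
\frac{\partial\det M}{\partial h_{q-p}}=\gamma\,s_{A_{11}^\circ}\det M',
\]
according to whether $M$ is weighted or not.
\item $\det M\ne0$ if and only if $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rows with $q_i\le c$ vanish outside the columns with $p_j\le c$. So $\det M=0$ if $n(c)<0$, and $M$ is block triangular after sorting if $n(c)=0$.

Suppose that $n\ge0$, and cut $M$ at all zeros of $n$. A maximal interval $[a,b)$ on which $n>0$ gives the submatrix with $p_j,q_i\in[a,b]$. What remains are $1\times1$ matrices with $p_j=q_i$, which are nonzero constants. This proves (1). Part (2) follows from \eqref{E:der}, because $M_{11}$ is the only entry that involves the variable in question. By (1), (2) and induction on $g$, the condition $n\ge0$ implies $\det M\ne0$.
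\end{proof}

\subsection{The principal factor}
Let $M$ be weighted and indecomposable with span $[p,q)$. The variables $H_{pb}$ occur only in the first column, and the variables $H_{aq}$ only in the first row. So $\det M$ has degree one in each of these two families, and $H_{pq}$ belongs to both. Hence
\[
\det M=\phi_M\,F_M,
\]
where $\phi_M$ is irreducible and involves $H_{pq}$, and $F_M$ involves no $H_{pb}$ and no $H_{aq}$. We call $\phi_M$ the \emph{principal factor}. It is unique up to a constant, which we ignore.

Expanding along the first row and column gives
\[
\det M=M_{11}\det M'-\sum_{i,j>1}M_{1j}\,\adj(M')_{ji}\,M_{i1}.
\]
Therefore, for $p<a<b<q$,
\begin{equation}\label{E:hess}
\frac{\partial^2\det M}{\partial H_{aq}\,\partial H_{pb}}
=\frac{\partial^2M_{11}}{\partial H_{aq}\,\partial H_{pb}}\,\det M'
-\sum_{\substack{i,j>1\\ p_j\le a,\ q_i\ge b}}
\frac{\partial M_{1j}}{\partial H_{aq}}\,\adj(M')_{ji}\,\frac{\partial M_{i1}}{\partial H_{pb}} .
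\end{equation}

\begin{lemma}\label{L:principal}
For every block $B$ of $M'$, the polynomial $\phi_B$ divides $\partial\phi_M/\partial H_{pq}$. Every irreducible factor of $F_M$ divides some $S_{A_{ij}^\circ}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:blocks} we have, up to a nonzero constant,
\[
F_M\,\frac{\partial\phi_M}{\partial H_{pq}}=S_{A_{11}^\circ}\prod_B\phi_BF_B .
\]
It suffices to show that no $\phi_B$ divides $\det M$. The first assertion then follows at once, and the second follows by induction on $g$.

Let $B$ have span $[a,b)$, and consider \eqref{E:hess} for this $a$ and $b$. Up to sign, $\adj(M')_{ji}$ is the determinant of a matrix $M''$ of Hamel--Goulden type whose counting function is $n''(c)=n'(c)-\chi(p_j\le c<q_i)$. Since $n'(a-1)=n'(b)=0$, Lemma~\ref{L:blocks}(3) shows that only the term with $p_j=a$ and $q_i=b$ survives in the sum. By \eqref{E:der}, this term is a nonzero constant times
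\[
S_{A_{1j}^\circ}\cdot\det M''\cdot S_{A_{i1}^\circ}.
\]
All three factors are nonzero, and none involves $H_{ab}$. For the outer factors this holds because $A_{1j}$ has span $[a,q)$ and $A_{i1}$ has span $[p,b)$. For the middle factor it holds because $n''(a)=0$, so that $a$ lies in the span of no block of $M''$.

The irreducible polynomial $\phi_B$ involves $H_{ab}$, so it does not divide this term. It does divide $\det M'$. Hence it does not divide the left side of \eqref{E:hess}. As $\phi_B$ involves neither $H_{aq}$ nor $H_{pb}$, it cannot divide $\det M$.
\end{proof}

For a connected diagram $A$, the transpose of the matrix in \eqref{E:JT} is weighted and indecomposable, with counting function $d_A$. Its shapes $A_{ij}$ are single rows, so every $A_{ij}^\circ$ is empty. By Lemma~\ref{L:principal}, \emph{$S_A$ is irreducible}. The corresponding fact for $s_A$ is proved in \cite{RSvW}.

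\subsection{The rank of the second derivatives}
Fix $p\le c<q$. For a polynomial $G$, consider the matrix
\[
\mathcal H_c(G)=\Bigl[\frac{\partial^2G}{\partial H_{aq}\,\partial H_{pb}}\Bigr]_{p<a\le c,\ c<b<q}.
\]
All ranks are taken over the field $\mathbb Q(H)$.

\begin{lemma}\label{L:rank}
If $A$ is connected with span $[p,q)$, then $\rk\mathcal H_c(S_A)=d_A(c)-1$. If $M$ is weighted and indecomposable with span $[p,q)$, then
\[
\rk\mathcal H_c(\phi_M)\le(d_{A_{11}}(c)-1)+(n(c)-1).
\]
\end{lemma}

\begin{proof}
Let $M$ be as stated, so that $M'$ is invertible. Let $Y$ be the submatrix of $(M')^{-1}$ with rows $\{j>1:p_j\le c\}$ and columns $\{i>1:q_i>c\}$. We claim that
\begin{equation}\label{E:nullity}
\rk Y=n(c)-1 .
\end{equation}
This is a case of the nullity theorem \cite{FM}, and the argument is short. Let $P$ and $Q$ be the coordinate subspaces indexed by $\{j>1:p_j>c\}$ and $\{i>1:q_i>c\}$. Then $M'P\subseteq Q$. The kernel of $Y$ consists of the $y\in Q$ with $(M')^{-1}y\in P$, so it equals $M'P$. Thus $\rk Y=\dim Q-\dim P=n'(c)$.

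Take first for $M$ the transpose of the matrix \eqref{E:JT} of $A$. Then $M_{11}=H_{pq}$, and \eqref{E:hess} shows that $\mathcal H_c(S_A)$ is $\pm\det(M')\,Y$ with zero rows and columns added. This proves the first assertion.

For general $M$, equation \eqref{E:hess} writes $\mathcal H_c(\det M)$ as a multiple of $\mathcal H_c(S_{A_{11}})$ plus a matrix product that has $Y$ as a factor. Also $\mathcal H_c(\det M)=F_M\,\mathcal H_c(\phi_M)$. The second assertion now follows from the first and from \eqref{E:nullity}.
\end{proof}

\begin{proposition}\label{P:lower}
Let $M$ be weighted and indecomposable, with $\phi_M=S_D$ for a connected diagram $D$. Put $k=d_D-n$. Then the following hold.
\begin{enumerate}
\item $\deg_c\det M\ge n(c)(k(c)+1)$ for every $c$.
\item If $p_j$ is none of the $q_i$, then $k(p_j-1)=0$. If $q_i$ is none of the $p_j$, then $k(q_i)=0$.
\end{enumerate}
\end{proposition}

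\begin{proof}
We use induction on $g$. The span of $M$ is determined by the least and greatest indices of the variables in $\phi_M$, and the same is true for $D$ and $S_D$. So $M$ and $D$ have the same span $[p,q)$. For $c\in[p,q)$, Lemma~\ref{L:rank} gives $d_D(c)-1\le d_{A_{11}}(c)+n(c)-2$, that is,
\begin{equation}\label{E:corner}
d_{A_{11}}(c)\ge k(c)+1 .
\end{equation}

Let $B$ be a block of $M'$, with span $[a,b)$. By Lemma~\ref{L:principal} and \eqref{E:der}, $\phi_B$ divides $S_{D^\circ}$. By irreducibility, $\phi_B=S_E$ for a component $E$ of $D^\circ$, and $E$ has span $[a,b)$. On this span $d_E-n'=(d_D-1)-(n-1)=k$. So the induction hypothesis applies to $B$ and $E$, with the same function $k$ on $[a,b)$.

For $c\in[p,q)$ we obtain $\deg_c\det M'\ge(n(c)-1)(k(c)+1)$; this is trivial when $n(c)=1$. By Lemma~\ref{L:blocks}(2) and \eqref{E:corner},
\[
\deg_c\det M\ge1+d_{A_{11}^\circ}(c)+\deg_c\det M'\ge n(c)(k(c)+1).
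\]
Outside $[p,q)$ we have $n(c)=0$. This proves (1).

For (2), note first that $k(p-1)=0$. Any other $p_j$ that is none of the $q_i$ lies in the span $[a,b)$ of a block of $M'$. If $p_j>a$, we use the induction hypothesis. If $p_j=a$, then $n'(a-1)=0$. Also $d_{D^\circ}(a-1)=0$, because $[a,b)$ is the span of a component of $D^\circ$. Hence $k(a-1)=0$. The argument for the $q_i$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:factor}]
(1) Let $[p,q)$ be the span of $D$. The determinant is nonzero and involves $H_{pq}$. By Lemma~\ref{L:blocks}, $M$ is indecomposable with span $[p,q)$. As $S_D$ is irreducible, we have $\phi_M=S_D$ and $F_M=F$. By Lemma~\ref{L:principal}, every irreducible factor of $F$ is the weighted Schur function of a component of some $A_{ij}^\circ$. Proposition~\ref{P:lower}(1) gives
\[
\deg_cF\ge n(c)(k(c)+1)-d_D(c)=(n(c)-1)k(c).
\]

(2) If $\Phi$ is nested, the matrix in \eqref{E:main} has the required properties, by Theorem~\ref{T:main} and Lemma~\ref{L:N2}. Conversely, let $M$ be such a matrix. Its numbers $p_i$ and $q_i$ are those of $\Phi$, so (1) applies. In particular, $\det M$ is homogeneous for every $\deg_c$.

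We claim that every nonzero term in the permutation expansion of $\det M$ has the same degrees as $\det M$. List the nonconstant entries by increasing $q_i-p_j$. Each involves a variable $H_{p_jq_i}$ that occurs in no earlier entry, so these entries are algebraically independent. A row contains at most one nonzero constant, so different nonzero terms are different monomials in these entries. The terms are therefore linearly independent. Each of them is homogeneous, and the claim follows.

We apply the claim to the product of the diagonal entries. By Proposition~\ref{P:lower}(1),
\[
\sum_id_{\Theta_i}(c)\ge n(c)(k(c)+1).
\]
The sum has $n(c)$ nonzero terms, and each is at most $k(c)+1$ by Lemma~\ref{L:complete}. This proves (N1).

Proposition~\ref{P:lower}(2) gives (N2), except at positions where $p_j=q_i$. At such a position, $\Theta_i$ has one box on diagonal $q_i-1$ and $\Theta_j$ has one box on diagonal $p_j$. So (N1) gives $k(p_j-1)=k(q_i)=0$.
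\end{proof}

\begin{example}\label{X:weights}
The weights are needed in Theorem~\ref{T:factor}(2). Consider two decompositions of $D=(5,5,5,3,3)/(2,2,2,1)$:
\[
\begin{matrix}
 & &1&1&1\\ & &1&2&2\\ & &1&2&3\\ &1&1& & \\ 1&1&1& &
\end{matrix}
\qquad\qquad\qquad
\begin{matrix}
 & &1&1&1\\ & &1&1&2\\ & &1&2&2\\ &3&1& & \\ 1&1&1& &
\end{matrix}
\]
The left one is nested, while the right one violates (N1) on diagonal $2$. Corresponding pieces differ by a half turn, so their unweighted Schur functions agree. The unweighted matrix of the left decomposition has determinant $s_D$, and its diagonal entries are also the Schur functions of the pieces on the right.
\end{example}

\section{Proof of Theorem~\ref{T:order}}\label{S:order}
We first construct a nested decomposition with $\rho_t(D)$ pieces. Its determinant shows that $s_D$ vanishes to order at least $\rho_t(D)$ at a certain point. We then prove that no competing determinant of order $g$ vanishes there to order greater than $g$.

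\subsection{A decomposition with few pieces}
\begin{lemma}\label{L:best}
The diagram $D$ has a nested outside thick decomposition with $\rho_t(D)$ pieces such that the core has thickness less than $t$, and every $\Theta_i\#\Theta_j$ is undefined or has thickness exactly $t$.
\end{lemma}

\begin{proof}
Call a layer \emph{tall} if its height is at least $t$. Let $n(c)$ be the number of tall layers whose interval contains $c$, and put $k=d_D-n$. The layers through $c$ have levels $1,\ldots,d_D(c)$, and their heights decrease with the level. So the tall ones have levels $1,\ldots,n(c)$. The layer of level $1$ is tall, so $n\ge1$ on the span of $D$. If $k(c)>0$, the layer of level $n(c)+1$ through $c$ has height at least $k(c)$ and is not tall. Hence $0\le k\le t-1$.

Let $(m,[p,q))$ be a tall layer. Since $d_D$ changes by at most one at each position, we have $d_D(p)=d_D(q-1)=m$ and $d_D(p-1)=d_D(q)=m-1$. So the endpoints $p,q$ of the tall layers are pairwise distinct, and $n$ rises or falls only where $d_D$ does the same. Every layer through one of these four diagonals is tall. Therefore
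\begin{equation}\label{E:ends}
k(p-1)=k(p)=k(q-1)=k(q)=0 .
\end{equation}

To this layer we attach the piece $\Theta$ that consists, on each diagonal $c\in[p,q)$, of the boxes of $D$ numbered $m,\ldots,m+k(c)$ from the northwest. Between diagonals $p$ and $q-1$, the upper boundary of $\Theta$ is a translate of the upper path of $D$. The last box of $\Theta$ on diagonal $c$ is followed by $n(c)-m$ boxes of $D$. Where $n$ rises, the lower path of $D$ goes east and the lower boundary of $\Theta$ goes north. Where $n$ falls, the directions are the other way round, and elsewhere they agree. Together with \eqref{E:ends}, this shows that $\Theta$ is a connected skew diagram. Its starting box has its bottom edge on the lower path of $D$, and its ending box has its right edge there.

On diagonal $c$ the pieces occupy the intervals $[m,m+k(c)]$ for $m=1,\ldots,n(c)$. So they form an outside thick decomposition that satisfies (N1). Condition (N2) is part of \eqref{E:ends}.

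We never have $p_j=q_i$, and $\Theta_i\#\Theta_j$ is undefined for $p_j>q_i$. Let $p_j<q_i$. The thickness of $\Theta_i\#\Theta_j$ is the maximum of $k+1$ on $[p_j,q_i)$. Choose a left endpoint $p$ and a right endpoint $q$ of tall layers such that $p_j\le p<q\le q_i$ and no other endpoint lies between them. Then $n$ has a constant value $m$ on $[p,q)$, and $n(p-1)=n(q)=m-1$. So $(m,[p,q))$ is itself a tall layer, and $k=d_D-m$ reaches the value $t-1$ on it.
\end{proof}

\subsection{The order of vanishing}
Regard symmetric functions as polynomials in $h_1,h_2,\ldots$, and let $\xi$ be the point given by
\[
\sum_{m\ge0}h_m(\xi)z^m=\Bigl(\frac{1+z}{1-z}\Bigr)^{t-1}.
\]
For $G\ne0$, let $\ord G$ be the least degree of a term in the Taylor expansion of $G$ at $\xi$. This order is additive on products. Also $\ord G\le1+\ord(\partial G/\partial h_m)$ whenever the derivative is nonzero. The next lemma is a standard property of supersymmetric Schur functions.

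\begin{lemma}\label{L:xi}
$s_A(\xi)=0$ if and only if $A$ has thickness at least $t$.
\end{lemma}

\begin{proof}
Let $A=\lambda/\mu$. The expansion of a skew Schur function in two sets of variables, with the involution $\omega$ applied to the second set \cite[Chapter~I, Section~5]{Mac}, gives
\[
s_A(\xi)=\sum_{\mu\subseteq\nu\subseteq\lambda}s_{\nu/\mu}(1^{t-1})\,s_{\lambda'/\nu'}(1^{t-1}).
\]
All terms are nonnegative. A term is positive exactly when the columns of $\nu/\mu$ and the rows of $\lambda/\nu$ have fewer than $t$ boxes.

Suppose that $A$ contains a $t\times t$ square. If its lower left box lies in $\nu$, then its left column lies in $\nu/\mu$. Otherwise its bottom row lies in $\lambda/\nu$. So all terms vanish. If $A$ contains no such square, let $\nu/\mu$ consist of the top $t-1$ boxes of every column, or the whole column if it is shorter. A row of $t$ boxes in $\lambda/\nu$ would be the bottom row of a $t\times t$ square in $A$. So this term is positive.
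\end{proof}

\begin{lemma}\label{L:ord}
Let $M$ be an unweighted $g\times g$ matrix of Hamel--Goulden type whose shapes have thickness at most $t$. If $\det M\ne0$, then $\ord\det M\le g$.
\end{lemma}

\begin{proof}
We use induction on $g$, the case $g=0$ being trivial. By Lemma~\ref{L:blocks}(1) we may assume that $M$ is indecomposable. The diagram $A_{11}^\circ$ has thickness less than $t$, so $\ord s_{A_{11}^\circ}=0$ by Lemma~\ref{L:xi}. Parts (2) and (3) of Lemma~\ref{L:blocks} now give $\ord\det M\le1+\ord\det M'\le g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:order}]
Apply the unweighted form of \eqref{E:main} to the decomposition of Lemma~\ref{L:best}. By Lemma~\ref{L:N2}, this gives a matrix of order $\rho_t(D)$ with the required properties. By Lemma~\ref{L:xi}, all its entries vanish at $\xi$, and no factor $s_K$ does. Hence $\ord s_D\ge\rho_t(D)$.

Now let $M$ be any matrix as in the theorem, of order $g$. Since $s_D$ divides $\det M$, Lemma~\ref{L:ord} gives
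\[
g\ge\ord\det M\ge\ord s_D\ge\rho_t(D).\qedhere
\]
\end{proof}

The proof also shows that $\rho_t(D)=\ord s_D$.

\begin{remark}
The matrices of Proposition~\ref{P:bazin} are not all of Hamel--Goulden type, but they obey the same bound if the core has thickness less than $t$. Indeed, then $d_D-t+1\le n\le d_D$. So for every tall layer $(m,T)$, the function $n$ is less than $m$ just before $T$ and at least $m$ somewhere in $T$. The total ascent of $n$ is therefore at least $\rho_t(D)$, and it is at most $g$.
\end{remark}

\begin{example}\label{X:type}
Some condition on the arrangement of the entries is needed in Theorem~\ref{T:order}. Let $r_\alpha$ be the Schur function of the strip with row lengths $\alpha$. The Jacobi--Trudi identity gives
\[
\det\begin{bmatrix}r_{(1,3,1,2)}&r_{(1,1,2,3)}\\1&1\end{bmatrix}
=h_2^2h_3-2h_1h_2h_4+h_1^2h_5=s_{(3,3,2)/(1)},
\]
although $\rho_1((3,3,2)/(1))=3$.
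\end{example}

\section{Application to the enumeration of tableaux in bands}\label{S:app}
Jin used Theorem~\ref{T:Jin} to recover the determinant of order $\kappa$ found by Baryshnikov and Romik \cite{BR} for $(2\kappa+1)$-strip tableaux. A sufficiently long $(2\kappa+1)$-strip diagram has thickness $\kappa+1$, and so $\rho_2\ge\kappa$. By Theorem~\ref{T:order}, no Schur function determinant of Hamel--Goulden type with entries of thickness at most $2$ has smaller order. We now treat other slopes.

Fix $L\ge2$. Let $\mathcal B_{N,m}$ be the diagram with $N$ rows of length $m$ in which each row starts $L-1$ columns to the right of the row below it. Let $\mathcal B_{N,m}(a,b)$ be obtained from it by adding $a$ boxes at the left end of the bottom row and $b$ boxes at the right end of the top row.

\begin{corollary}
Let $m=\kappa L+r$ with $0<r<L$ and $1\le\kappa<N$. Put
\[
\Gamma_{ij}=\mathcal B_{N-\kappa+1,\,L+r}\bigl((\kappa-j)L,\,(i-1)L\bigr).
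\]
Then
\[
h_r^{(\kappa-1)(N-\kappa)}\,s_{\mathcal B_{N,m}}=\det[s_{\Gamma_{ij}}]_{i,j=1}^{\kappa},
\qquad
f^{\mathcal B_{N,m}}=(Nm)!\,(r!)^{(\kappa-1)(N-\kappa)}\det[\bar f^{\,\Gamma_{ij}}]_{i,j=1}^{\kappa}.
\]
The least order of a matrix of Hamel--Goulden type whose determinant is a nonzero multiple of $s_{\mathcal B_{N,m}}$ is $\kappa$ for shapes of thickness at most $2$, and $N$ for strips.
\end{corollary}

\begin{proof}
After a shift of contents, $\mathcal B_{N,m}=\langle J,J+m\rangle$ with $J=\{0,L,\ldots,(N-1)L\}$. For $1\le i,j\le\kappa$, let $u_j$ be the upper step at position $(j-1)L$, and let $v_i$ be the lower step at position $(N-1+i)L+r$. This choice is admissible. The core consists of $N-\kappa$ separate rows of length $r$. None of them is missed, each has $e(K)=\kappa$, and all signs are $1$. The shapes of Definition~\ref{D:core} are the stated $\Gamma_{ij}$. So Proposition~\ref{P:bazin} gives the first formula, and the substitution $h_a\mapsto1/a!$ gives the second.

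The diagram has one layer at each level $1,\ldots,\kappa$, and these have height at least $2$. It has $N-\kappa$ further layers, of level $\kappa+1$ and height $1$. Hence $\rho_2=\kappa$ and $\rho_1=N$, and Theorem~\ref{T:order} applies.
\end{proof}

\begin{remark}
For $r\ge2$, thickened strips give no reduction here. By the proof of Lemma~\ref{L:N2}, a one-box component of content $c$ in the core of a nested decomposition requires $d_D(c)>d_D(c\pm1)$, and the band has no such $c$. So every nested decomposition of it into thickened strips, in the sense of Definition~\ref{D:nested}, consists of at least $N$ ordinary strips. The order $\kappa$ above does not depend on $N$.
\end{remark}

\end{document}
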